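# Downlink MIMO HetNets: Optimal Coverage, a Square-Root Law and the Value of Unequal Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best downlink performance that linear transmission can achieve in a multi-antenna heterogeneous cellular network (HetNet). Users form a Poisson process, fading is Rayleigh, and the path loss exponent is $\alpha>2$. We optimize over all stationary base station (BS) deployments with $a$ antennas per user and $K$ array sizes. We also optimize over all association, scheduling, power control and coordinated beamforming rules with global channel knowledge. The results are:

1. Up to a constant factor, the largest fraction of users that can be served simultaneously at signal-to-interference-plus-noise ratio (SINR) $\beta\ge1$ is $\min\{1,a,\sqrt{aK}\,\beta^{-1/\alpha}\}$.
2. For $a\ge2$, the largest mean rate per user is $\frac{\alpha}{2}\ln(aK)$ up to an additive constant.
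3. A coordinated beamformer has an exact downlink SINR distribution, which is in closed form for Poisson HetNets.

All constants depend only on $\alpha$. Hence the choice between many small arrays and a few large ones changes the optimal rate by at most a constant. A mixture of array sizes beats both by an amount that is unbounded in $K$.

## I. Introduction

An operator with a fixed budget of antennas must decide how to group them into BSs, where to place the BSs, and how to transmit. Dhillon, Kountouris and Andrews [1] introduced a $K$-tier model for these questions. They compared single-antenna transmission, single-user beamforming and zero-forcing space division multiple access (SDMA), and concluded that antennas are best spread over many single-antenna BSs. The earlier invariance law [2] says that adding Poisson tiers with a common target leaves coverage unchanged in open access. Together these results suggest that little is gained from either large arrays or heterogeneity.

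Both conclusions concern particular techniques in particular deployments. A designer would like to know the best that any technique can do in any deployment. This paper answers that question for linear transmission, up to constants that are uniform in the densities, the array sizes and the number of tiers.

### A. Related Work

The model of [1] has been analyzed exactly for zero-forcing SDMA [3]. Related models cover user-centric interference nulling [4] and bounded path loss [5]. Co-located and distributed antennas are compared under joint processing in [6], [7]. Growth of the SINR with exponent $\alpha/2$ is known for uplink minimum mean square error (MMSE) reception [8] and for very dense single-antenna networks [9]. These works evaluate given schemes. To our knowledge, neither a matching bound over all linear schemes and deployments nor the dependence on $K$ was known.

We use several earlier ideas.

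- The SINR law of an MMSE receiver is due to Gao, Smith and Clark [10], and its Poisson version to Ali, Cardinal and Gagnon [11]. The load integral in it is the effective interference of Tse and Hanly [12].
- We transfer this law to the downlink by extending beamforming duality [13] to infinite networks.
- Our upper bound combines exclusion regions in the manner of Gupta and Kumar [14] with the signal-to-leakage ratio [15].
- It is known from wireless scheduling that links of very different lengths can coexist under suitable power control [16], [17]. We use unequal arrays to make every length scale carry a comparable share of the users.

### B. Contributions and Outcomes

*Exact coverage under coordinated beamforming.* Section III gives the downlink SINR distribution of an MMSE-based scheme in an arbitrary stationary deployment. For Poisson HetNets it is a one-line formula. At fixed antenna density this formula increases with the array sizes, which is opposite to the ordering for full SDMA in [1].

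*A square-root law.* Section IV-A bounds every linear scheme in every deployment. Consider the BSs whose array sizes lie within a factor of two of each other, and suppose they hold $A$ antennas per user. They can cover a fraction of order at most $\sqrt A\,\beta^{-1/\alpha}$ of the users, whatever their locations, powers and beamformers.

*The value of unequal arrays.* Section IV-B shows that the contributions of different array sizes can be made to add. This yields the optimal coverage and rate. With two antennas per user and no data sharing between BSs, almost all users can be given any prescribed SINR. The number of array sizes needed is of order $\beta^{2/\alpha}$.

The upper bound is not a Shannon converse. It excludes joint transmission and precoding across resource blocks, such as interference alignment [18].

## II. System Model

**Table I. Notation**

| Symbol | Meaning |
|---|---|
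| $\Phi$; $M_x$ | BS process; number of antennas of BS $x$ |
| $a$; $K$ | BS antennas per user; number of distinct array sizes |
| $A_i$ | Antennas per user held by BSs with $2^i\le M_x<2^{i+1}$ |
| $\delta$; $\omega$ | $2/\alpha$; $\pi\delta/\sin(\pi\delta)$ |
| $\beta$; $P_c$; $R$ | Target SINR; coverage probability; mean rate in nats |
| $c$, $C$ | Positive constants that depend only on $\alpha$ and may change between lines |
| $f\asymp g$ | $cg\le f\le Cg$ |

### A. System Setup and BS Location Model

A *deployment* is a stationary point process $\Phi$ in $\mathbb R^2$ whose points $x$ carry array sizes $M_x\ge1$. It need not be Poisson or ergodic, and its tiers may be dependent. The BSs with $2^i\le M_x<2^{i+1}$ form *octave* $i$. Transmit powers are left to the scheme, so a $K$-tier network in the sense of [1] has at most $K$ array sizes.

The users contending for a resource block have one antenna each. They form a Poisson point process (PPP) of density $\lambda_u$, independent of $\Phi$. We choose the unit of length so that $\lambda_u=1$. The mean number of BS antennas per unit area is then $a=\sum_iA_i$, which we assume finite.

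### B. Channel Model and Performance Metrics

The channel from BS $x$ to user $u$ is $g_{ux}=\|u-x\|^{-\alpha/2}h_{ux}$, where the $h_{ux}\sim\mathcal{CN}(0,I_{M_x})$ are independent.

**Definition 1 (Linear scheme).** A scheme gives each user $u$ a serving BS $b(u)$ and a beam $w_u\in\mathbb C^{M_{b(u)}}$, possibly zero. These may depend measurably on all locations, all channels and additional randomness, provided the result is jointly stationary with them. There is no power limit. The SINR is

$$
\mathrm{SINR}_u=\frac{|g_{u,b(u)}^*w_u|^2}{1+\sum_{v\ne u}|g_{u,b(v)}^*w_v|^2}.\tag{1}
$$

**Definition 2 (Coverage and rate).** For the typical user, let $P_c(\beta)=\mathbb P(\mathrm{SINR}>\beta)$ and $R=\mathbb E\ln(1+\mathrm{SINR})$. Let $P_c^\star(\beta;a,K)$ and $R^\star(a,K)$ be their suprema over all schemes and all deployments with at most $a$ antennas per user and at most $K$ array sizes.

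**Remark 1 (Load is included).** An unscheduled user has SINR zero. Thus $\lambda_uP_c$ is the density of simultaneously successful streams, and $\lambda_uR$ is the area spectral efficiency (ASE). This differs from the coverage of [1], which asks whether a user could be served if it were scheduled. Time sharing and frequency reuse average $R$ over schemes, so upper bounds on $R$ apply to them too.

We use two standard facts. One is the Mecke formula for a PPP [19]. The other is the mass transport principle: a stationary transport between point processes sends and receives the same mean mass per unit area [20].

## III. Exact Coverage and Ordering Results

### A. A Coordinated Beamformer

A *static rule* assigns to each location $v\in\mathbb R^2$ a BS $b(v)$ and a bounded virtual power $p(v)\ge0$. It is jointly stationary with $\Phi$ and independent of the users and the fading. A user at $v$ is *active* if $p(v)>0$. Define

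$$
\Sigma_x=I+\sum_v p(v)\,g_{vx}g_{vx}^*,
$$

where the sum is over all users. It converges almost surely because $\alpha>2$. For an active user $u$ with $x=b(u)$, let $f_u$ be the unit vector along $\Sigma_x^{-1}g_{ux}$. This is the MMSE receiver of an uplink with powers $p$, and its uplink SINR is

$$
\gamma_u=p(u)\,g_{ux}^*\big(\Sigma_x-p(u)g_{ux}g_{ux}^*\big)^{-1}g_{ux}.
$$

**Lemma 1 (MMSE law [10]).** Let $h_0,\dots,h_n$ be independent $\mathcal{CN}(0,I_M)$ vectors, and let $S,S_1,\dots,S_n>0$. Then

$$
\mathbb P\Big(S\,h_0^*\big(I+\textstyle\sum_{j=1}^nS_jh_jh_j^*\big)^{-1}h_0>\beta\Big)=\mathbb P\Big(N_0+\textstyle\sum_{j=1}^nB_j<M\Big).
$$

Here $N_0$ is Poisson with mean $\beta/S$, $B_j$ is Bernoulli with mean $\beta S_j/(S+\beta S_j)$, and all are independent.

**Lemma 2 (Duality in an infinite network).** There are stationary downlink powers $q_u$, with mean at most that of $p$, such that the beams $w_u=\sqrt{q_u}f_u$ give $\mathrm{SINR}_u=\gamma_u$ for all active users.

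*Proof.* Inactive users get zero beams. For active users put

$$
G_{uv}=|g_{u,b(v)}^*f_v|^2,\qquad J_v=1+\sum_{u\ne v}p(u)G_{uv}<\infty,
$$

so that $\gamma_v=p(v)G_{vv}/J_v$.

Start a mass $p(u)$ at each active user $u$. At each step, mass at $v$ moves to $u\ne v$ in proportion $p(u)G_{uv}/J_v$, and the remaining proportion $1/J_v$ stops at $v$. Let $q_u$ be the total mass that stops at $u$. The total mass passing through $u$ is $q_uJ_u$, so

$$
q_uJ_u=p(u)\Big(1+\sum_{v\ne u}G_{uv}q_v\Big).
$$

By mass transport, the mean of $q$ is at most the mean of $p$. Hence every $q_u$ is finite almost surely. Substituting the last identity in (1) gives $\mathrm{SINR}_u=p(u)G_{uu}/J_u=\gamma_u$. ∎

**Theorem 1 (Exact downlink SINR).** Fix any deployment and static rule. For an active user at $u$, put $x=b(u)$, $S=p(u)\|u-x\|^{-\alpha}$ and

$$
\Lambda=\frac\beta S+\int_{\mathbb R^2}\frac{\beta p(v)}{\beta p(v)+S\|v-x\|^\alpha}\,dv.\tag{2}
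$$

Under the scheme of Lemma 2,

$$
\mathbb P(\mathrm{SINR}_u>\beta\mid\Phi,b,p)=\mathbb P(\mathrm{Poisson}(\Lambda)<M_x).\tag{3}
$$

*Proof.* The other users form a PPP. Apply Lemma 1 to those in a large disc. The users with $B_j=1$ are an independent thinning, so their number is Poisson. Its mean is the integral in (2) restricted to the disc. As the disc grows, the truncated uplink SINR decreases to $\gamma_u$. The limiting expression is continuous in $\beta$, so it is the law of $\gamma_u$. Lemma 2 completes the proof. ∎

### B. Poisson HetNets

In a *Poisson HetNet*, the tiers $k=1,\dots,K$ are independent PPPs. Tier $k$ has array size $M_k$ and holds $a_k$ antennas per user. We let $b(v)$ minimize $\|v-x\|^2/M_x$.

**Corollary 1 (Closed form and ordering).** Take $p\equiv P$. As $P\to\infty$,

$$
P_c(\beta)\to1-\sum_{k=1}^K\frac{a_k}{a}\Big(1+\frac{a}{M_k\,\omega\beta^\delta}\Big)^{-M_k}.\tag{4}
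$$

For fixed $a_1,\dots,a_K$, the limit increases in every $M_k$. Moreover, $\lim_{P\to\infty}R\ge\frac\alpha2\ln(a/\omega)$.

*Proof.* The values $\pi\|x\|^2/M_x$ of tier $k$ form a PPP of rate $a_k$ on the half-line. Their overall minimum is $E/a$, with $E\sim\exp(1)$. Independently of $E$, it belongs to tier $k$ with probability $a_k/a$.

For a user at the origin, the integral in (2) equals $\pi\omega\beta^\delta\|x\|^2=\omega\beta^\delta M_kE/a$. A Poisson variable with exponentially distributed mean is geometric, which gives (4). Monotonicity holds because $(1+y/M)^M$ increases in $M$.

Equivalently, given the tier $k$, the limiting SINR satisfies

$$
\mathrm{SINR}^\delta\overset{d}{=}\frac a\omega\cdot\frac{G}{M_kE},
$$

where $G\sim\Gamma(M_k,1)$ is independent of $E$. Finally,

$$
\mathbb E\ln\frac{G}{M_kE}=\sum_{j=1}^{M_k-1}\frac1j-\ln M_k\ge0,\tag{5}
$$

which gives the rate bound. ∎

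When the target is high, it is better to serve only nearby users.

**Corollary 2 (Serving nearby users).** In every Poisson HetNet and for every $\beta\ge1$, some scheme has $P_c(\beta)\ge c\min\{1,a,\sqrt a\,\beta^{-1/\alpha}\}$.

*Proof.* Put $\varphi=\min\{1,\,a/6,\,\sqrt{a/(6\omega\beta^\delta)}\}$. Give each BS $x$ the disc of area $\varphi M_x/a$ centered at it. Let $p=P$ on the union of these discs, and $p=0$ elsewhere. The typical user is active with probability $1-e^{-\varphi}$, and then lies in the disc of its serving BS $x$.

Given $x$ and $M_x$, the other BSs form a PPP whose intensity is at most the original one. So each location lies in another BS's disc with probability at most $\varphi$. By (2), the conditional mean of $\Lambda$ is at most

$$
\frac\beta S+\frac{\varphi M_x}a+\varphi\,\omega\beta^\delta\frac{\varphi M_x}a\le\frac{M_x}2
$$

for large $P$. Markov's inequality in (3) shows that an active user is covered with probability at least $1/2$. ∎

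## IV. Optimal Coverage and ASE

### A. Upper Bound on Coverage Probability

The first lemma is a downlink form of the user capacity constraint of [21].

**Lemma 3 (Streams per BS).** Under any scheme, the users served by BS $x$ satisfy $\sum_u\mathrm{SINR}_u/(1+\mathrm{SINR}_u)\le M_x$.

*Proof.* Take a finite set $T$ of these users, and put $W=\sum_{v\in T}w_vw_v^*$. For $u\in T$ with positive SINR,

$$
\frac{\mathrm{SINR}_u}{1+\mathrm{SINR}_u}\le\frac{|g_{ux}^*w_u|^2}{g_{ux}^*Wg_{ux}}\le w_u^*W^\dagger w_u
$$

by the Cauchy–Schwarz inequality, where $W^\dagger$ is the pseudoinverse. The right sides sum to $\operatorname{rank}W\le M_x$. ∎

The next lemma is the main estimate. It must hold even when a scheme selects users whose channels happen to be nearly orthogonal to the interfering beams. The proof is in Appendix A.

**Lemma 4 (Links of one length).** Fix a scheme, an octave $i$ and $r>0$. Put $m=2^i$, $s=r^2/m$ and $\zeta=(1+\delta)/2$. Let $\varphi(r)$ be the density of users that have SINR above $\beta$ and are served by octave $i$ from a distance in $[r,2r)$. For all $\kappa\ge1$, $L\ge1$ and $0<\varepsilon\le1$,

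$$
\varphi(r)\le C\left[\varepsilon^\zeta\min\{1,A_is\}+\frac{L}{s\kappa^2}\Big(1+\frac{\kappa^\alpha}{\varepsilon\beta}\Big)+A_is\,e^{-L}\right].\tag{6}
$$

**Theorem 2 (Square-root law).** For every deployment, every linear scheme and every $\beta\ge1$,

$$
P_c(\beta)\le C\sum_{i\ge0}\min\big\{A_i,\ \sqrt{A_i}\,\beta^{-1/\alpha}\big\}.\tag{7}
$$

*Proof.* Fix an octave and write $A=A_i$. By Lemma 3 and mass transport, the density of its covered users is at most $2A$. This settles the case $A\le\beta^{-\delta}$.

Otherwise put $\varphi_0=\sqrt{A\beta^{-\delta}}$, so that $\varphi_0\beta^\delta\ge1$. We show that $\sum_r\varphi(r)\le C\varphi_0$, where $r$ runs over all integer powers of two. Put $t=s\sqrt{A\beta^\delta}$. Then $t$ runs over a geometric progression of ratio four, and

$$
As=\varphi_0t,\qquad 1/s=\varphi_0\beta^\delta/t.
$$

Let $\nu=(\delta+\zeta)/2$, so that $\delta<\nu<\zeta$, and let $t_1=\beta^\nu$. In (6) we take $L=1+2\ln t$.

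*Short links, $t\le1$.* The octave has BS density at most $A/m$. Each BS has on average $4\pi r^2$ users within distance $2r$. Hence $\varphi(r)\le4\pi As=4\pi\varphi_0t$, and these terms sum to at most $C\varphi_0$.

*Medium links, $1<t\le t_1$.* Take $\varepsilon=t^{-1/\nu}$ and $\kappa^\alpha=\varepsilon\beta\ge1$. Then (6) gives

$$
\varphi(r)\le C\varphi_0\big(t^{1-\zeta/\nu}+L\,t^{\delta/\nu-1}+t^{-1}\big).
$$

All three exponents are negative, so these terms sum to at most $C\varphi_0$.

*Long links, $t>t_1$.* Take $\kappa=1$ and $\varepsilon=\beta^{-1}(t_1/t)^{1/2}$. Use $\min\{1,As\}\le1\le\varphi_0\beta^\delta$. Then

$$
\varphi(r)\le C\varphi_0\Big(\beta^{\delta-\zeta}(t_1/t)^{\zeta/2}+L\,\beta^{\delta-\nu}(t_1/t)^{1/2}+t^{-1}\Big).
$$

Here $L=1+2\nu\ln\beta+2\ln(t/t_1)$, and $(1+\ln\beta)\beta^{\delta-\nu}$ is bounded for $\beta\ge1$. So these terms also sum to at most $C\varphi_0$.

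Summing over octaves proves (7). ∎

### B. Tightness of the Upper Bound

Bound (7) leaves room for different octaves to contribute additively. To achieve this, let each tier occupy a sparse set of cells, and nest much smaller cells in the space left over. A sparse tier causes little interference to itself. Power control confines the conflict between tiers to thin collars around the larger cells. Large arrays let the large cells serve all the users they contain. Appendix B gives the construction.

**Lemma 5 (Nested deployment).** There is a constant $c_0\in(0,1)$, depending only on $\alpha$, with the following property. Let $\bar a\ge2$ and $0<\varepsilon\le1/2$, and let $n_1,\dots,n_K$ be positive integers with maximum $n$. Put

$$
\varphi_k=n_k^{-2}\prod_{j<k}(1-n_j^{-2}),\qquad \varphi=\sum_k\varphi_k,\qquad\beta_k=c_0(\bar an_k^2)^{\alpha/2}.
$$

Then there are a deployment with at most $K$ array sizes and a scheme such that:

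1. Tier $k$ is assigned a fraction $\varphi_k$ of the users.
2. There are at most $\bar a\varphi$ antennas per user, and no array exceeds $(\bar an/\varepsilon)^{CK}$.
3. The users that are assigned to some tier $k$ but have SINR at most $\beta_k$ form a fraction at most $2\varepsilon\varphi$ of all users.

We can now state the main result.

**Theorem 3 (Optimal coverage and rate).** Let $K\ge1$.

(i) For all $a>0$ and $\beta\ge1$,

$$
P_c^\star(\beta;a,K)\asymp\min\big\{1,\ a,\ \sqrt{aK}\,\beta^{-1/\alpha}\big\}.
$$

(ii) For all $a\ge2$,

$$
\Big|R^\star(a,K)-\frac\alpha2\ln(aK)\Big|\le C.
$$

The lower bound in (ii) is attained by a deployment with arrays of size at most $(aK)^{CK}$. The same deployment and scheme satisfy

$$
1-P_c(\beta)\le C\,\frac{\beta^\delta}{aK}\qquad\text{for all }\beta\ge1.\tag{8}
$$

*Proof.* *Upper bounds.* At most $K$ octaves are occupied, so $\sum_i\sqrt{A_i}\le\sqrt{aK}$. Theorem 2 therefore gives the upper bound in (i). For (ii),

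$$
R\le\ln2+\int_1^\infty\min\{1,C\sqrt{aK}\,\beta^{-1/\alpha}\}\frac{d\beta}\beta\le\frac\alpha2\ln(aK)+C.\tag{9}
$$

*Lower bound in (i).* Let $F$ be the minimum in (i), and let $c_1=\min\{1/2,c_0^{1/\alpha}\}$. Apply Lemma 5 with

$$
n_k=n=\Big\lceil\sqrt{K/(c_1F)}\Big\rceil,\qquad\bar a=an^2/K,\qquad\varepsilon=1/4.
$$

Then $c_1F/4\le K/n^2\le c_1F$, so $\bar a\ge2$. Also $K/(2n^2)\le\varphi\le K/n^2$, so at most $a$ antennas per user are used. Moreover,

$$
\bar an^2\ge\frac{aK}{(c_1F)^2}\ge\frac{\beta^\delta}{c_1^2},
$$

so every $\beta_k\ge\beta$. Hence $P_c(\beta)\ge\varphi/2\ge c_1F/16$.

*Lower bound in (ii).* Apply Lemma 5 with $\bar a=a$, $\varepsilon=1/(aK)$ and $n_k=\lfloor\sqrt{K-k+1}\rfloor$. The bound on the array sizes follows from item 2. Since $n_K=1$, every user is assigned. If $J$ is the tier of the typical user, then

$$
\mathbb P(J\ge k)=\prod_{j<k}(1-n_j^{-2})\le\frac{K-k+1}K.
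$$

Thus $K-J+1$ stochastically dominates a uniform variable on $\{1,\dots,K\}$. Since $n_J^2\ge(K-J+1)/4$,

$$
\mathbb E\ln\beta_J\ge\frac\alpha2\Big(\ln a+\frac{\ln K!}K\Big)-C\ge\frac\alpha2\ln(aK)-C.
$$

The users that miss their target reduce the rate by at most $2\varepsilon\ln(1+(aK)^{\alpha/2})\le C$. This proves (ii).

The same domination gives $\mathbb P(\beta_J<\beta)\le C\beta^\delta/(aK)$. Adding $2\varepsilon$ proves (8). ∎

**Corollary 3 (Spreading, concentrating and mixing).** Let $a\ge2$.

1. For each array size $M$, the best rate among deployments that use only size $M$ is within $C$ of $\frac\alpha2\ln a$. A Poisson deployment attains this.
2. A suitable deployment with $K$ array sizes exceeds the rate of every single-antenna deployment with the same antenna density by at least $\frac\alpha2\ln K-C$.

*Proof.* Combine Corollary 1, the bound (9) for $K=1$, and Theorem 3(ii). ∎

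For full SDMA, [1] found that concentrating antennas multiplies the ASE by about $\Gamma(1+\delta)M^{-\delta}$. Corollary 3 shows that this vanishing factor belongs to that technique. It also shows that power disparity and planned placement are worth at most a constant when all arrays are equal. For general Poisson HetNets, Corollary 2 is within a factor $C\sqrt K$ of the optimal coverage.

**Corollary 4 (Limit on the array size).** Fix $a\ge2$, and allow any number of tiers with at most $M$ antennas per BS. As $M\to\infty$, the optimal rate is

$$
\frac\alpha2\ln\ln M+O(\ln\ln\ln M).
$$

*Proof.* At most $1+\log_2M$ octaves are occupied, so (9) holds with this number in place of $K$. Conversely, take $K=\lfloor\ln M/(C\ln(a\ln M))\rfloor$ in Theorem 3(ii), with $C$ large enough that $(aK)^{CK}\le M$ holds for the constant of that theorem. ∎

### C. Area Spectral Efficiency

Theorem 3(ii) gives the optimal ASE when antennas outnumber users by a factor of at least two. The following corollary covers the remaining range.

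**Corollary 5 (Heavily loaded networks).** For $0<a\le2$, we have $R^\star(a,K)\asymp a\ln(2+K/a)$.

*Proof.* Use $\ln(1+x)\le2x/(1+x)+\max\{\ln x,0\}$. Lemma 3, mass transport and Theorem 3(i) give

$$
R\le2a+Ca\int_1^\infty\min\{1,\sqrt{K/a}\,\beta^{-1/\alpha}\}\frac{d\beta}\beta\le Ca\ln(2+K/a).
$$

Conversely, Theorem 3(i) gives coverage at least $ca$ at the target $\beta=\max\{1,(K/a)^{\alpha/2}\}$. Now use $R\ge P_c(\beta)\ln(1+\beta)$. ∎

In both ranges, the optimal ASE is within a constant factor of

$$
\lambda_u\min\{1,a\}\,\ln\big(1+K\max\{a,1/a\}\big).
$$

## V. Numerical Results

Table II evaluates (4) and (5) for one Poisson tier with $\alpha=4$ and four antennas per user. The BS density is proportional to $1/M$. The entries are values of the formulas, not simulations.

**Table II. Coordinated beamforming at fixed antenna density**

| $M$ | 1 | 2 | 4 | 16 | $\infty$ |
|---|---|---|---|---|---|
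| $P_c$ at 0 dB | 0.718 | 0.806 | 0.861 | 0.906 | 0.922 |
| $P_c$ at 10 dB | 0.446 | 0.492 | 0.520 | 0.544 | 0.553 |
| Gain in mean dB-SINR over $M=1$ | 0 | 2.67 | 3.88 | 4.74 | 5.01 |

Under this scheme concentration helps, and its benefit is bounded, as Corollary 3 requires.

The gain from unequal arrays is asymptotic. Its constants have not been optimized, and we make no claim about its size for present-day arrays. By Corollary 4, every deployment that achieves it needs arrays that are exponentially large in the effective number of tiers.

## VI. Conclusions

Up to a constant, the best mean rate of a linear MIMO HetNet with at least two antennas per user depends only on the product of the antennas per user and the number of array sizes. With one array size, a Poisson deployment with coordinated MMSE beamforming is already within a constant of optimal. With many array sizes, neither the single-antenna guideline nor the invariance to the number of tiers describes the optimum.

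The exact constants, the extension to multi-antenna users, and the effect of imperfect channel knowledge remain open.

## Appendix A: Proof of Lemma 4

Let $Q$ be a square of side $\kappa r$. Let $\Xi$ be the part of $Q$ within distance $2r$ of a BS of the octave, and let $V$ be its area. Writing $D(x,2r)$ for the disc of radius $2r$ about $x$, Campbell's formula gives

$$
\mathbb E\sum_x|Q\cap D(x,2r)|\le4\pi A_is\,|Q|,\qquad\mathbb EV\le|Q|\min\{1,4\pi A_is\},\tag{10}
$$

where the sum is over the octave. Put $z=\beta/(4\kappa)^\alpha$ and

$$
n=\Big\lceil e^3V\varepsilon^\zeta+\frac{2mL}{1-\zeta}+\frac{6mL}{\varepsilon z}\Big\rceil.\tag{11}
$$

This integer depends only on $\Phi$. For a set $T$ of $n$ users, put $W_{xT}=\sum_{u\in T}h_{ux}h_{ux}^*$. This matrix is almost surely invertible, because $n>2m>M_x$.

Consider a user $v\in Q$ and a BS $x$ of the octave with $\|v-x\|<2r$. Call the pair $(v,x)$ *exceptional* if

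$$
h_{vx}^*W_{xT}^{-1}h_{vx}>z
$$

for some set $T$ of $n$ other users in $\Xi$. This notion does not depend on the scheme.

*Step 1: all but $n$ of the covered links are exceptional.* Let $U$ be the set of users $v\in Q$ that are counted by $\varphi(r)$ and for which $(v,b(v))$ is not exceptional. Note that $U\subset\Xi$. Suppose that $|U|>n$.

Write the inequality $\mathrm{SINR}_u>\beta$ for each $u\in U$, keeping only interference from beams of $U$. Add these inequalities and exchange the two summations:

$$
\sum_{v\in U}\Big(|g_{v,b(v)}^*w_v|^2-\beta\sum_{u\in U\setminus\{v\}}|g_{u,b(v)}^*w_v|^2\Big)>0.
$$

Some term is positive. Let $v$ be its index and put $x=b(v)$. We have $\|v-x\|\ge r$, while every $u\in U$ satisfies

$$
\|u-x\|\le\sqrt2\,\kappa r+2r\le4\kappa r.
$$

Hence $|h_{vx}^*w_v|^2>z\,w_v^*W_{xT}w_v$ for any $T\subset U\setminus\{v\}$ of size $n$. The Cauchy–Schwarz inequality now gives $h_{vx}^*W_{xT}^{-1}h_{vx}>z$, which contradicts $v\in U$. Therefore

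$$
\varphi(r)\,|Q|\le\mathbb En+\mathbb E[\text{number of exceptional pairs}].\tag{12}
$$

*Step 2: exceptional pairs are rare.* Condition on $\Phi$ and on a user at $v$, and fix $x$. Since $\|h_{vx}\|^2\sim\Gamma(M_x,1)$ and $M_x<2m$, the Chernoff bound gives

$$
\mathbb P(\|h_{vx}\|^2>6mL)\le2^{2m}e^{-3mL}\le e^{-L}.
$$

For fixed $T$, the variable

$$
Y_T=\frac{\|h_{vx}\|^2}{h_{vx}^*W_{xT}^{-1}h_{vx}}
$$

has law $\Gamma(k,1)$ with $k=n-M_x+1$. Indeed, after a rotation it is the reciprocal of a diagonal entry of an inverse Wishart matrix, which is the usual zero-forcing gain. By (11), $k\ge\zeta n$. Hence

$$
\mathbb P(Y_T\le\varepsilon n)\le\frac{(\varepsilon n)^k}{k!}\le\varepsilon^{\zeta n}e^n.
$$

If $(v,x)$ is exceptional and $\|h_{vx}\|^2\le6mL$, then some $T$ has $Y_T<6mL/z\le\varepsilon n$. The other users form a PPP, so the mean number of possible sets $T$ is $V^n/n!\le(eV/n)^n$. By (11), the probability that the pair is exceptional is therefore at most

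$$
e^{-L}+\Big(\frac{e^2V\varepsilon^\zeta}n\Big)^n\le e^{-L}+e^{-n}\le2e^{-L}.
$$

By the Mecke formula and (10), the mean number of exceptional pairs is at most $8\pi A_is\,e^{-L}|Q|$.

Insert this bound, (10) and (11) in (12). Dividing by $|Q|=\kappa^2sm$ gives (6). ∎

## Appendix B: Proof of Lemma 5

*Construction.* Put

$$
\rho=(\bar an^2)^{\alpha/2}\ge2,\qquad B=\Big\lceil\frac{12\,\rho^{2/(\alpha-2)}}{\varepsilon}\Big\rceil.
$$

Define cell sides by $\ell_K^2=24/\varepsilon$ and $\ell_k=Bn_{k+1}\ell_{k+1}$ for $k<K$.

Tile the plane by square *blocks* of side $n_1\ell_1$, with a uniformly random shift. At stage $k=1,\dots,K$, do the following:

1. Divide each current block into $n_k^2$ squares of side $\ell_k$.
2. Make the lower left square a *tier-$k$ cell*. Place at its center a BS with $M_k=\lfloor\bar a\ell_k^2\rfloor$ antennas.
3. If $k<K$, divide each of the other squares into $B^2$ blocks for the next stage.

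The deployment is stationary, and the tier-$k$ cells cover a fraction $\varphi_k$ of the plane. Assign each location in a cell to that cell's BS. Items 1 and 2 of the lemma follow, the latter because $\ell_1\le(Bn)^{K-1}\ell_K$.

Use the static rule $p=P\rho^{-k}$ on tier-$k$ cells and $p=0$ elsewhere. Take the scheme of Lemma 2.

*Collars.* For $j<k$, put $d_{jk}=\ell_k\rho^{2(k-j)/(\alpha-2)}$. Call a tier-$k$ BS *exposed* if it lies within distance $d_{jk}$ of a tier-$j$ cell for some $j<k$.

Since $\ell_k\le\ell_jB^{-(k-j)}$, we have $\ell_k\le d_{jk}\le\varepsilon\ell_j/12$. The users of an exposed BS therefore lie in a collar of width $\varepsilon\ell_j/6$ around a tier-$j$ cell. Such a collar has area at most $\varepsilon\ell_j^2$. Hence these users form a fraction at most $\varepsilon\varphi$ of all users.

*Load at an unexposed BS.* Let $x$ be an unexposed tier-$k$ BS, and write $\ell=\ell_k$. Each of its users has $S\ge P\rho^{-k}\ell^{-\alpha}$. At the target $\beta_k\le c_0\rho$, the integrand of (2) on a tier-$j$ cell is at most

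$$
\min\big\{1,\ \beta_k\,\rho^{k-j}(\ell/\|v-x\|)^\alpha\big\}.
$$

We bound four contributions to the integral.

- **The cell of $x$** contributes at most $\ell^2$.

- **The other tier-$k$ cells** have centers $x+n_k\ell y$, with $y\in\mathbb Z^2\setminus\{0\}$. Each is at distance at least $n_k\ell\|y\|_\infty/2$ from $x$. For every $\sigma>0$,
$$
\sum_{y\ne0}\min\{1,(\sigma/\|y\|_\infty)^\alpha\}\le C\sigma^2.
$$
Taking $\sigma=2\beta_k^{1/\alpha}/n_k$ bounds their contribution by $Cc_0^\delta\bar a\ell^2$.

- **The tiers $j>k$** together contribute at most
$$
\int_{\mathbb R^2}\min\{1,c_0(\ell/\|v\|)^\alpha\}\,dv=Cc_0^\delta\ell^2.
$$

- **Each tier $j<k$** lies at distance at least $d_{jk}$ from $x$. It contributes at most
$$
C\beta_k\rho^{k-j}\ell^\alpha d_{jk}^{2-\alpha}=C\beta_k\rho^{-(k-j)}\ell^2.
$$
Since $\rho\ge2$, these terms sum to at most $Cc_0\ell^2$.

Choose $c_0$ so that the last three contributions total at most $\bar a\ell^2/8$. Then choose $P$ so that the noise term $\beta_k/S$ is at most $\bar a\ell^2/8$ in every tier. Since $\bar a\ge2$, we obtain

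$$
\Lambda\le\tfrac34\bar a\ell^2,\qquad M_k\ge\tfrac78\bar a\ell^2.
$$

By (3) and Chebyshev's inequality, a user of $x$ misses the target $\beta_k$ with probability at most $48/(\bar a\ell^2)\le\varepsilon$. Adding the users of exposed BSs proves item 3. ∎
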